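# NONDIFFERENTIABLE FUNCTIONS OF DIRICHLET PROCESSES

Claude

*Autonomous unpublished manuscript*

We determine all functions $f:\mathbb R\to\mathbb R$ which map Dirichlet processes to Dirichlet processes. They are the locally Lipschitz functions which are differentiable almost everywhere with respect to every symmetric measure, that is, every measure giving asymptotically equal masses to adjacent intervals of equal length. The same description holds for nondegenerate processes in $\mathbb R^d$.

The proof has two parts. For an arbitrary Dirichlet process $X$ in $\mathbb R^d$ and a locally Lipschitz $f$, we show that $f(X)$ is a Dirichlet process exactly when $f$ is almost everywhere differentiable in the directions in which $X$ diffuses. We then identify the sets on which a nondegenerate Dirichlet process can accumulate quadratic variation.

As consequences, Dirichlet processes are stable under convex functions, distance functions and all directionally differentiable Lipschitz functions, in every dimension, and under Lowther's class $\mathcal D$ of time-dependent functions.

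**1. Introduction.** Let $X=M+Z$ be the sum of a continuous local martingale and a continuous adapted process of zero quadratic variation. If $f$ is continuously differentiable, then

$$f(X_t)=\int_0^t f'(X_s)\,dM_s+W_t,\tag{1}$$

where $W$ again has zero quadratic variation. Processes of this form were introduced by Föllmer [10], who called them Dirichlet processes. Their stability under $C^1$ maps [4] is a basic reason for using them in place of semimartingales. The aim of this paper is to find all the functions under which they are stable.

Versions of the class which allow jumps are studied in [7, 20]. For Brownian motion, (1) extends to functions with a square integrable derivative [12]; see [3] for a recent pathwise treatment. Occupation densities of Dirichlet processes are considered in [5].

The closest earlier work is by Lowther [15]. He proved that a locally Lipschitz function of a real semimartingale is a Dirichlet process. For a real Dirichlet process he reached the same conclusion under the hypothesis

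$$\int 1_{\{f\text{ is not differentiable at }X_t\}}\,d[X]^c_t=0,\tag{2}$$

and he treated time-dependent $f$ under one further hypothesis. Condition (2) is still assumed in recent work [14]. These results do not say whether (2) is necessary, nor for which $f$ it holds automatically. We answer both questions and remove the further hypothesis.

Filtrations satisfy the usual conditions, and quadratic variation is understood as in [15]. Thus a partition $P$ is a sequence of stopping times $0=\tau_0\le\tau_1\le\cdots\uparrow\infty$, with mesh $|P|=\sup_k\|\tau_k-\tau_{k-1}\|_\infty$. The process $[Z]$ is the limit of $\sum_k(Z_{\tau_k\wedge t}-Z_{\tau_{k-1}\wedge t})^2$ as $|P|\to0$, uniformly on compacts in probability. A càdlàg process is called *z.c.q.v.* (zero continuous quadratic variation) if this limit exists and equals the sum of its squared jumps.

DEFINITION 1.1. A *Dirichlet process* in $\mathbb R^d$ is a process each coordinate of which is the sum of a semimartingale and an adapted z.c.q.v. process.

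By [15, equation (7) and Lemma 1.5], such a process has a unique decomposition $X=M+Z$, where $M$ is a continuous local martingale with $M_0=0$ and the coordinates of $Z$ are z.c.q.v. Moreover, $[X]$ exists and has continuous part $[X]^c=[M]$. We always write

$$A=\operatorname{tr}[M],\qquad d[M]_t=c_t\,dA_t,\qquad V_t=\operatorname{range}c_t,$$

with $c$ previsible, positive semidefinite and of trace one. A statement about $(t,\omega)$ holds *a.e.* if it holds almost everywhere for the measure $dA_t\,d\mathbb P$. We call $X$ *nondegenerate* if $V_t=\mathbb R^d$ a.e. This is no restriction when $d=1$.

The answer involves the following measures.

DEFINITION 1.2. A Radon measure $\mu$ on $\mathbb R^d$, positive on all cubes, is *symmetric* if

$$\mu(Q\pm re_i)/\mu(Q)\to1\qquad(r\to0),$$

uniformly over the cubes $Q=x+[0,r)^d$ and the coordinate directions $e_i$.

Symmetric measures come from complex analysis [2, 6, 9]. On the line their distribution functions are the symmetric homeomorphisms of [13]. They vanish on sets of Hausdorff dimension less than $d$, but they can be singular [2, 6].

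THEOREM 1.3. *For a function $f:\mathbb R\to\mathbb R$ the following are equivalent.*

(a) *$f(X)$ is a Dirichlet process for every Dirichlet process $X$.*

(b) *$f$ is locally Lipschitz, and is differentiable $\mu$-almost everywhere for every symmetric measure $\mu$.*

*The same holds for $f:\mathbb R^d\to\mathbb R$ if $X$ in (a) ranges over the nondegenerate Dirichlet processes.*

The processes used to deduce (b) are continuous, so the same functions preserve the class of continuous Dirichlet processes. Every Lebesgue null set lies in the nondifferentiability set of some Lipschitz function [21]. Hence not all Lipschitz functions satisfy (b).

For real semimartingales, the occupation times formula shows that Lebesgue null sets carry no continuous quadratic variation. The next result is the counterpart for Dirichlet processes, together with its converse.

THEOREM 1.4. (a) *If a Borel set $E\subseteq\mathbb R^d$ is null for every symmetric measure, then every Dirichlet process in $\mathbb R^d$ satisfies*

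$$\int 1_{\{X_t\in E,\;V_t=\mathbb R^d\}}\,dA_t=0\quad\text{almost surely}.$$

(b) *Let $\mu$ be symmetric and $B$ a Brownian motion in $\mathbb R^d$. There are $T>0$, a deterministic function $\rho$ with $\rho(0+)=0$, and an adapted process $Z$ satisfying*

$$|Z_{t+h}-Z_t|\le\rho(h)\sqrt h\qquad(t\ge0,\ h>0),$$

*such that the law of $B_t+Z_t$ is equivalent to $\mu$ for every $t\in(0,T]$.*

The process $Z$ in (b) has zero quadratic variation along all partitions, even anticipating ones.

We recall the time-dependent classes of [15]. The class $\mathcal D_0$ consists of the functions $f(t,x)$ on $\mathbb R_+\times\mathbb R$ which are càdlàg in $t$ and Lipschitz in $x$ on bounded sets, and for which the measure $|d_tf(t,x)|\,dx$ is finite on bounded sets. Those which also have left and right derivatives in $x$ everywhere form the class $\mathcal D$. The following result needs no assumption on the process.

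THEOREM 1.5. *Let $X$ be any Dirichlet process in $\mathbb R^d$.*

(a) *Let $f:\mathbb R^d\to\mathbb R$ be locally Lipschitz. If it has one-sided derivatives in all directions, outside a set of Hausdorff dimension less than one, then $f(X)$ is a Dirichlet process.*

(b) *For every nonempty closed set $K$, $\operatorname{dist}(X,K)$ is a Dirichlet process.*

(c) *If $d=1$ and $f\in\mathcal D$, then $f(t,X_t)$ is a Dirichlet process.*

Part (a) covers convex and semiconcave functions. In particular, real Dirichlet processes form a vector lattice, and the ordered eigenvalues of a Dirichlet process of symmetric matrices are Dirichlet processes. Part (c) was proved for semimartingales in [15, Theorem 1.4].

These results rest on Theorem 2.1, which gives a necessary and sufficient condition for $f(t,X_t)$ to be a Dirichlet process. Section 3 shows that it applies to $\mathcal D_0$. Section 4 treats occupation measures and completes the proofs. For degenerate processes with $d\ge2$, Theorem 2.1 remains exact for each process, but we do not obtain a description of all the preserving functions in terms of measures.

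We close the introduction with some conventions and a criterion for z.c.q.v. processes. Balls $B(x,r)$ are closed, and $a:b=\operatorname{tr}(ab)$. Each assertion below can be checked on a bounded interval $[0,T]$, outside an event of arbitrarily small probability. In the proofs we therefore stop $M$, keeping $Z$, and assume that $A$ is bounded and constant after $T$.

A *step process* is a bounded, adapted, right-continuous process which is constant between finitely many deterministic times. Such processes approximate any bounded previsible process in $L^2(dA\,d\mathbb P)$, and the approximations can be kept in any closed convex set containing its values.

A *chain* in $[0,T]$ is a sequence of stopping times $\sigma_1\le\tau_1\le\sigma_2\le\cdots$ which is almost surely eventually equal to $T$. Write $\delta_jZ=Z_{\tau_j}-Z_{\sigma_j}$ and

$$q_\eta(u)=|u|^2\wedge\eta^2.$$

Note that $q_\eta(u+v)\le2q_\eta(u)+2q_\eta(v)$. The point of the following criterion is that it puts no restriction on the mesh.

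LEMMA 1.6. *An adapted càdlàg process $Z$ is z.c.q.v. if and only if, for every $T$,*

$$\sum_jq_\eta(\delta_jZ)\to0\quad\text{in probability as }\eta\to0,\tag{3}$$

*uniformly over chains in $[0,T]$.*

PROOF. By [15, Lemma 2.3], $Z$ is z.c.q.v. if and only if, for all $t,\varepsilon>0$,

$$\inf_S\limsup_{|P|\to0}\mathbb P\Big(\sum_{k\in[P,S,t]}|Z_{\tau_k}-Z_{\tau_{k-1}}|^2>\varepsilon\Big)=0.\tag{4}$$

Here $S$ ranges over the measurable, locally finite random sets of times, and $[P,S,t]$ is the set of $k$ with $\tau_k<t$ and $(\tau_{k-1},\tau_k]\cap S=\varnothing$.

Given a chain, merge its times with the multiples of $\eta$ to get a partition $P$ of mesh at most $\eta$. All but $T/\eta+1$ of the nonempty intervals of the chain are intervals of $P$. So the sum in (3) exceeds the sum in (4), taken with $t=T+1$, by at most $\eta^2(T/\eta+1+\#(S\cap[0,T]))$. Thus (4) implies (3).

Conversely, take $S=\{s:|\Delta Z_s|\ge\eta/2\}$. Once the mesh is smaller than a positive random variable depending only on the path and on $t,\eta$, every increment in (4) has size at most $\eta$. Thus (3) implies (4). $\square$

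**2. Functions of a given process.** For $f:\mathbb R_+\times\mathbb R^d\to\mathbb R$ put

$$w_r(s,t,x)=\sup_{|y-x|\le r}|f(t,y)-f(s,y)|.$$

We call $f$ *admissible* if it is càdlàg in $t$, Lipschitz in $x$ on bounded sets, and for every Dirichlet process $X$ and every $T$,

$$\sum_jq_\eta\big(w_\eta(\sigma_j,\tau_j,X_{\sigma_j})\big)\to0\quad\text{in probability as }\eta\to0,\tag{5}$$

uniformly over chains in $[0,T]$. Every locally Lipschitz function of $x$ alone is admissible. By equicontinuity, $t\mapsto f(t,\cdot)$ is càdlàg for locally uniform convergence.

THEOREM 2.1. *Let $X$ be a Dirichlet process in $\mathbb R^d$ and let $f$ be admissible. The following are equivalent.*

(i) *$f(t,X_t)$ is a Dirichlet process.*

(ii) *A.e., the limit $\lim_{r\downarrow0}(f(t,X_t+rv)-f(t,X_t))/r$ exists for all $v\in V_t$.*

(iii) *A.e., the function $v\mapsto f(t,X_t+v)$ on $V_t$ is differentiable at $0$.*

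*In that case, if $H_t\in V_t$ is the gradient in (iii), then*

$$f(t,X_t)=\int_0^tH_s\cdot dM_s+W_t,\tag{6}$$

*where $W$ is z.c.q.v.*

For $d=1$, condition (iii) is (2). Differentiability along a variable subspace is the notion used for measures in [1].

Write $\overline Df(t,x;u)=\limsup_{r\downarrow0}(f(t,x+ru)-f(t,x))/r$, and let $\Pi_t$ be the orthogonal projection onto $V_t$. Then $\sum_i\overline Df(t,X_{t-};\Pi_te_i)e_i$ is a locally bounded previsible version of $H$.

The main step is to show that a compact set on which $X$ accumulates quadratic variation has no holes in the directions $V_t$. For compact $K\subset\mathbb R_+\times\mathbb R^d$ and $R\ge1$, the size of a hole is measured by

$$g_r(t,x,v)=\frac1r\inf_{(s,y)\in K}\big(|y-x-rv|+w_{Rr}(t,s,x)\big).$$

This function is Borel, since the pairs $(y,f(s,\cdot))$ lie in a separable space. It is $1$-Lipschitz in $v$. As $w_{Rr}$ increases with $r$, its upper limit as $r\to0$ can be computed along the rationals.

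LEMMA 2.2. *Let $X$ be a Dirichlet process and $f$ admissible. Then, a.e. on $\{(t,X_t)\in K\}$,*

$$\lim_{r\to0}g_r(t,X_t,v)=0\quad\text{for all }v\in V_t.$$

PROOF. If the conclusion fails at $(t,\omega)$, there are a rational vector $v$ and a rational $\alpha\in(0,1)$ such that $\operatorname{dist}(v,V_t)<\alpha$ and $(t,X_t)$ belongs to

$$E=\Big\{(s,x)\in K:\limsup_{r\to0}g_r(s,x,v)>4\alpha\Big\}.$$

Fix $v$ and $\alpha$. Let $\chi\ge0$ be smooth, positive on $B(v,\alpha)$ and supported in $B(v,2\alpha)$. For a positive semidefinite matrix $c$ and a standard Gaussian vector $\xi$, put

$$\psi_c(a,y)=\int_0^{1-a}\mathbb E\,\chi(y+\sqrt s\,c^{1/2}\xi)\,ds,\qquad0\le a\le1.$$

Then $\partial_a\psi_c+\frac12c:D^2\psi_c=-\chi$ and $\psi_c(1,\cdot)=0$. The function $\psi_c$ and its first two space derivatives are bounded uniformly in $c$. Also, $\kappa(c)=\psi_c(0,0)$ is continuous in $c$, and is positive when $\operatorname{dist}(v,\operatorname{range}c)<\alpha$. It is therefore enough to prove, for each $\beta>0$, that

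$$\int1_{\{(t,X_t)\in E,\;\kappa(c_t)>\beta\}}\,dA_t=0.\tag{7}$$

Fix a step process $\hat c$ with positive semidefinite values. For $\eta>0$, choose a Borel function $r:E\to(0,\eta)$ with $g_{r(t,x)}(t,x,v)>4\alpha$. Then choose a compact $F\subseteq E$ on which $r$ is bounded away from zero, with $\mathbb E\int1_{E\setminus F}(t,X_t)\,dA_t<\eta$.

Starting from $\tau_0=0$, let

$$\sigma_j=T\wedge\inf\{t\ge\tau_{j-1}:(t,X_t)\in F,\ \kappa(\hat c_t)\ge\beta\}.$$

If $\sigma_j=T$, set $\tau_j=T$ and $r_j=0$. Otherwise the infimum is attained, and we set $r_j=r(\sigma_j,X_{\sigma_j})$. Let $\tau_j$ be the first $t>\sigma_j$ at which one of the following occurs:

1. $A_t-A_{\sigma_j}=r_j^2$;
2. $|Z_t-Z_{\sigma_j}|\ge\alpha r_j$ or $w_{Rr_j}(\sigma_j,t,X_{\sigma_j})\ge\alpha r_j$;
3. $t$ is a multiple of $\eta$, a jump time of $\hat c$, or $T$.

The existence of left limits shows that this is a chain. The sum of $r_j^2$ over the intervals ended by rule 2 tends to zero in probability as $\eta\to0$, by (3) and (5). The corresponding sum for rule 3 is $O(\eta)$.

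On $[\sigma_j,\tau_j]$ write $U_t=(M_t-M_{\sigma_j})/r_j$ and $\psi=\psi_{\hat c_{\sigma_j}}$. Apply Itô's formula to $r_j^2\psi((A_t-A_{\sigma_j})/r_j^2,U_t)$. The terminal value vanishes if the interval is ended by rule 1. The stochastic integrals have total quadratic variation at most $C\eta^2A_T$. Summing over $j$ gives

$$\beta\sum_jr_j^2\le\sum_j\int_{\sigma_j}^{\tau_j}\chi(U_t)\,dA_t+C\int|c-\hat c|\,dA+o(1),\tag{8}$$

where $o(1)$ tends to zero in probability as $\eta\to0$.

If $\sigma_j\le t<\tau_j$ and $\chi(U_t)>0$, then

$$|X_t-X_{\sigma_j}-r_jv|+w_{Rr_j}(\sigma_j,t,X_{\sigma_j})<4\alpha r_j.$$

By the choice of $r_j$, the point $(t,X_t)$ lies outside $K$. It also lies within distance $C\eta$ of $K$. These sets decrease to the empty set, so the first term on the right of (8) tends to zero.

The intervals $[\sigma_j,\tau_j)$ cover all $t<T$ with $(t,X_t)\in F$ and $\kappa(\hat c_t)\ge\beta$, and each has $dA$-measure at most $r_j^2$. Letting $\eta\to0$, we obtain

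$$\beta\int1_{\{(t,X_t)\in E,\;\kappa(\hat c_t)\ge\beta\}}\,dA_t\le C\int|c-\hat c|\,dA.$$

Now let $\hat c\to c$ in $L^1$ and a.e. Fatou's lemma gives (7). $\square$

The absence of holes makes directional derivatives additive. This use of porosity follows an idea of Preiss and Zajíček [18].

LEMMA 2.3. *If $X$ is a Dirichlet process and $f$ is admissible, then, a.e., for all $u\in\mathbb R^d$ and $v\in V_t$,*

$$\overline Df(t,X_t;u+v)\le\overline Df(t,X_t;u)+\overline Df(t,X_t;v).$$

PROOF. By Lipschitz continuity in $u$, we may fix a rational $u$. Fix $\varepsilon>0$. For rational $a$ and $n\in\mathbb N$, consider the Borel set of $(t,x)$ for which

$$\overline Df(t,x;u)>a-\varepsilon,\qquad f(t,x+ru)-f(t,x)\le ar\quad(0<r\le1/n).$$

These sets cover $\mathbb R_+\times\mathbb R^d$. By inner regularity, $(t,X_t)$ belongs a.e. to one of countably many compact subsets of them.

Let $K$ be one such compact set. Suppose that $(t,x)=(t,X_t)\in K$ satisfies the conclusion of Lemma 2.2 for all integers $R$. Given $v\in V_t$, take $R>|u|+|v|$. There are points $(s,y)\in K$, depending on $r$, with $y=x+rv+o(r)$ and $w_{Rr}(t,s,x)=o(r)$. Hence

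$$f(t,x+rv+ru)-f(t,x+rv)=f(s,y+ru)-f(s,y)+o(r)\le ar+o(r).$$

So $\overline Df(t,x;u+v)\le\overline Df(t,x;v)+a$, and $a<\overline Df(t,x;u)+\varepsilon$. Let $\varepsilon\to0$ along a sequence. $\square$

We next derive the decomposition. The device of splitting each interval at a time where $f$ is nearly affine is taken from [15, Lemmas 2.6 and 2.7].

LEMMA 2.4. *Under condition (iii), the process $W$ defined by (6) is z.c.q.v.*

PROOF. Multiplying $f$ by a smooth cutoff in $x$, we may assume that it has a global Lipschitz constant $L$ on $[0,T]$. Fix $\varepsilon\in(0,1)$. For step processes $\zeta$ and $\Lambda$, with vector and matrix values and $|\zeta|\le L$, and for $h>0$, let $G$ be the set of $(t,\omega)$ at which

$$|f(t,X_t+u)-f(t,X_t)-\zeta_t\cdot u|\le\varepsilon|u|+L|u-\Lambda_tu|\quad\text{for all }|u|\le h.\tag{9}$$

By (iii), the left side is a.e. at most $o(|u|)+|\zeta_t-H_t||u|+L|u-\Pi_tu|$. Choosing first $\zeta,\Lambda$ and then $h$, we can arrange that

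$$\mathbb E\int\big(|\zeta-H|^2+|\Lambda-\Pi|^2+1_{G^c}\big)\,dA\le\varepsilon^2.\tag{10}$$

We also take $h$ so small that the sum in (5), with $\eta=h$, exceeds $\varepsilon$ with probability at most $\varepsilon$ for every chain. The set $G$ is optional and closed under decreasing limits in time.

Take a chain and $\eta<h$. Split its intervals at the multiples of $\eta$ and at the jump times of $\zeta$ and $\Lambda$. The original sum $\sum q_\eta(\delta_jW)$ exceeds the new one by at most $O(\eta)$. Then split each resulting interval $(\sigma,\tau]$ at

$$\sigma'=\tau\wedge\inf\{t\ge\sigma:t\in G\},$$

which costs at most a factor of two. With probability tending to one as $\eta\to0$, uniformly in the chain, all the increments of $M$ over these intervals have size at most $h$. We work on this event.

For each of the final intervals $(a,b]$,

$$|\delta W|\le L|\delta Z|+w_h(a,b,X_a)+|e|+\Big|\int_a^b(\zeta-H)\cdot dM\Big|,\tag{11}$$

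where $e=f(a,X_a+\delta M)-f(a,X_a)-\zeta_a\cdot\delta M$. Apply $q_\eta$ and sum. The first term in (11) contributes a quantity tending to zero, by (3). The second is controlled by the choice of $h$. The last has expected contribution at most $C\varepsilon^2$, by (10).

On an interval $(\sigma,\sigma']$ we have $|e|\le2L|\delta M|$, and its interior lies in $G^c$. So the expected sum of $|e|^2$ over these intervals is at most $4L^2\varepsilon^2$.

On a nonempty interval $(\sigma',\tau]$, (9) gives $|e|\le\varepsilon|\delta M|+L|(I-\Lambda_{\sigma'})\delta M|$. Since $(I-\Pi)c=0$, the expected sum of $|e|^2$ over these intervals is at most $2\varepsilon^2\mathbb EA_T+2L^2\varepsilon^2$.

As $\varepsilon$ is arbitrary, $W$ satisfies (3). $\square$

PROOF OF THEOREM 2.1. Lemma 2.4 gives (6) and shows that (iii) implies (i).

Assume (ii). Lemma 2.3, applied to $f$ and $-f$, shows that the directional derivative is a.e. additive on $V_t$. It is positively homogeneous, hence linear. For a Lipschitz function on a finite-dimensional space, this gives (iii).

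Assume (i). Then $\tilde X_t=(X_t,f(t,X_t))$ is a Dirichlet process in $\mathbb R^{d+1}$. With the obvious notation, $dA\ll d\tilde A$, and $\tilde V_t$ projects onto $V_t$ for $dA$-almost all $t$. The graph of $f$ is Borel and contains $(t,\tilde X_t)$. Apply Lemma 2.2 to $\tilde X$, to the admissible function $(t,x,z)\mapsto f(t,x)$, and to countably many compact subsets exhausting the graph a.e.

It follows that, a.e., for each $v\in V_t$ there is a number $z$, with $(v,z)\in\tilde V_t$, and there are points $(s,y)$ depending on $r$ such that

$$y=X_t+rv+o(r),\qquad f(s,y)=f(t,X_t)+rz+o(r),\qquad f(s,y)=f(t,y)+o(r).$$

Therefore $f(t,X_t+rv)=f(t,X_t)+rz+o(r)$, which is (ii). $\square$

**3. Time-dependent functions.** In this section $d=1$. We show that every $f\in\mathcal D_0$ is admissible. Consequently the first hypothesis of [15, Theorem 2.1] is necessary and the second can be dropped.

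The difficulty is that $|d_tf|\,dx$ may charge the graph of $X$. This can only happen where $X$ follows a deterministic curve. The next lemma shows that such a curve cannot oscillate much.

Let $\gamma$ be a Borel function and $\lambda$ a finite atomless measure on $[0,T]$, and let $\varepsilon\in(0,1)$. Call an open interval $I$ *spread* if

$$(\lambda\otimes\lambda)\big\{(s,t)\in I^2:|\gamma(t)-\gamma(s)|>\varepsilon\lambda(I)^{1/2}\big\}>\varepsilon\lambda(I)^2.\tag{12}$$

Let $G_h$ be the union of the spread intervals of length less than $h$.

LEMMA 3.1. *Let $X$ be a Dirichlet process and $\Gamma=\{t:X_t=\gamma(t)\}$. Then $\lambda(G_h\cap\Gamma)\to0$ almost surely as $h\downarrow0$.*

PROOF. Up to a set of $\lambda$-measure $h$, $G_h$ is covered by finitely many spread intervals of length less than $h$. A minimal subcover splits into two disjoint families. As $G_h$ is monotone in $h$, it suffices to prove that $\sum_j\lambda(I_j\cap\Gamma)\to0$ in probability for finite disjoint families $(I_j)$ of such intervals.

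Put $r_j^2=\lambda(I_j)$ and $p_j=\lambda(I_j\cap\Gamma)/r_j^2$. Then $\max_jr_j\to0$. Approximating $1_\Gamma$ by continuous functions shows that $\mathbb E\sum_j\int_{I_j}|1_\Gamma-p_j|\,d\lambda\to0$. Averaging over the set in (12), we find deterministic $s_j<t_j$ in $I_j$ with $|\gamma(t_j)-\gamma(s_j)|>\varepsilon r_j$ and

$$\mathbb E\sum_jr_j^2\big(|1_\Gamma(s_j)-p_j|+|1_\Gamma(t_j)-p_j|\big)\to0.\tag{13}$$

Take increments $\delta_j$ over $(s_j,t_j]$. Let $J=\{j:s_j\in\Gamma\}$, and let $J'$ consist of those $j\in J$ with $t_j\in\Gamma$ and $|\delta_jZ|\le\varepsilon r_j/2$. By (13) and (3), $\sum_{J\setminus J'}r_j^2\to0$ in probability.

Let $\theta_j$ be the sign of $\gamma(t_j)-\gamma(s_j)$. The sum $\sum_{j\in J}r_j\theta_j\delta_jM$ is a stochastic integral with second moment at most $\max_jr_j^2\,\mathbb EA_T$, so it tends to zero. By the Cauchy–Schwarz inequality, its part over $J\setminus J'$ also tends to zero. For $j\in J'$ we have $\theta_j\delta_jM\ge\varepsilon r_j/2$. Hence $\sum_{J'}r_j^2\to0$, and so $\sum_Jr_j^2\to0$. Now (13) gives $\sum_jp_jr_j^2\to0$. $\square$

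LEMMA 3.2. *Every $f\in\mathcal D_0$ is admissible.*

PROOF. After a cutoff in $x$, we may assume that $f$ has Lipschitz constant $L\ge1$ and that $m=|d_tf|\,dx$ is finite on $(0,T]\times\mathbb R$.

Let $\gamma_1(t),\gamma_2(t),\dots$ be the quantiles of $X_t$ at rational levels. They are Borel in $t$ and include every atom of the law of $X_t$. Write $m=m_0+\sum_{i\ge1}m_i$, where $m_i$ is carried by the graph of $\gamma_i$ and $m_0$ charges none of these graphs. By Fubini's theorem, $m_0$ almost surely does not charge the graph of $X$. The time marginal $\lambda_i$ of $m_i$ is atomless, because $m$ has no atoms.

Fix $n,\varepsilon,h$, let $G_h^i$ be the set defined above for $(\gamma_i,\lambda_i)$, and put

$$m^*=m_0+\sum_{i>n}m_i+\sum_{i\le n}1_{G^i_h}(t)\,m_i.$$

Consider an interval $I=(\sigma,\tau]$ of length less than $h$, and set $r=w_\eta(\sigma,\tau,X_\sigma)\wedge\eta$ and $\ell=m(I\times\mathbb R)$. The function $f(\tau,\cdot)-f(\sigma,\cdot)$ is $2L$-Lipschitz. Its modulus is therefore at least $r/2$ on an interval $J$ of length $r/(2L)$ lying within $2\eta$ of $X_\sigma$. Hence

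$$r^2\le8L\,m(I\times J')\quad\text{for every Borel }J'\subseteq J\text{ with }|J'|\ge r/(4L).\tag{14}$$

Let $i\le n$. If the interior of $I$ is spread for $(\gamma_i,\lambda_i)$, it lies in $G^i_h$. Otherwise, by Fubini's theorem, there is an interval of length $2\varepsilon\lambda_i(I)^{1/2}$ outside which $m_i(I\times\cdot)$ has mass at most $\varepsilon\lambda_i(I)$. Remove all these intervals from $J$. Their total length is at most $2\varepsilon(n\ell)^{1/2}$. Either this exceeds $r/(4L)$, or (14) applies to what remains. In both cases,

$$r^2\le(64L^2n\varepsilon^2+8L\varepsilon)\,\ell+8L\,m^*(I\times J).$$

Fix $\delta>0$. The number of intervals in a chain which have length at least $h$, or on which $X$ moves more than $\delta$ from $X_\sigma$, is bounded by a finite random variable not depending on the chain. Each contributes at most $\eta^2$ to (5). So, pathwise, the upper limit as $\eta\to0$ of the supremum over all chains of the sum in (5) is at most

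$$(64L^2n\varepsilon^2+8L\varepsilon)\|m\|+8L\,m^*\{(t,x):|x-X_t|\le2\delta\}.$$

Let $\delta\to0$, then $h\to0$ using Lemma 3.1, then $\varepsilon\to0$ along a sequence, and finally $n\to\infty$. The bound tends to zero almost surely. $\square$

**4. Occupation measures.** Let $X$ be a Dirichlet process in $\mathbb R^d$, localized as before. Define a finite measure $\nu$ and a positive semidefinite matrix function $\bar c$ by

$$\int g\,d\nu=\mathbb E\int g(X_t)\,dA_t,\qquad\int g\bar c\,d\nu=\mathbb E\int g(X_t)c_t\,dA_t.$$

For a measure $\mu$ and $x$ in its support, define the blow-up

$$\mu_{x,r}(E)=|B(0,1)|\,\frac{\mu(x+rE)}{\mu(B(x,r))}.$$

We will show that the blow-ups of $\nu$ solve an elliptic equation. This method is familiar from the theory of tangent measures [8, 17]. Here $\nu$ itself need not satisfy any equation of finite order, and the following lemma takes the place of one.

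LEMMA 4.1. *Fix a smooth $\phi$ with compact support in $\{|x|<1/2\}$. Consider the finite sums*

$$\Phi(x)=\sum_i\pm r_i^2\,\phi\big((x-x_i)/r_i\big),$$

*where the balls $B(x_i,r_i)$ are disjoint and $r_i\le\eta$. Then $\int D^2\Phi:\bar c\,d\nu\to0$ as $\eta\to0$, uniformly over such $\Phi$.*

PROOF. We have $|\Phi|\le C\eta^2$, $|\nabla\Phi|\le C\eta$ and $|D^2\Phi|\le C$. Let $F=\bigcup_iB(x_i,r_i/2)$ and fix $\varepsilon\in(0,1/4)$. Starting from $\tau_0=0$, let

$$\sigma_j=T\wedge\inf\{t\ge\tau_{j-1}:X_t\in F\}.$$

When $\sigma_j<T$, let $\rho_j$ be the radius $r_i$ of the ball containing $X_{\sigma_j}$, and put

$$\tau_j=T\wedge\inf\{t\ge\sigma_j:|M_t-M_{\sigma_j}|\ge\rho_j/4\ \text{ or }\ |Z_t-Z_{\sigma_j}|\ge\varepsilon\rho_j\}.$$

Otherwise put $\tau_j=T$ and $\rho_j=0$. This is a chain, and

$$\sum_j\rho_j^2\le16\sum_j|\delta_jM|^2+\varepsilon^{-2}\sum_jq_\eta(\delta_jZ)+\eta^2$$

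is bounded in probability as $\eta\to0$.

On $[\sigma_j,\tau_j]$ put $U_t=X_{\sigma_j}+M_t-M_{\sigma_j}$. Before $\tau_j$, both $U$ and $X$ stay in the same ball of radius $\rho_j$, and they are within $\varepsilon\rho_j$ of each other. So $|D^2\Phi(X)-D^2\Phi(U)|\le C\varepsilon$ there. By Itô's formula,

$$\Phi(X_{\tau_j})-\Phi(X_{\sigma_j})=\int_{\sigma_j}^{\tau_j}\nabla\Phi(U)\cdot dM+\frac12\int_{\sigma_j}^{\tau_j}D^2\Phi(U):c\,dA+R_j,$$

where $R_j=\Phi(U_{\tau_j}+\delta_jZ)-\Phi(U_{\tau_j})$. Use Taylor's formula if $|\delta_jZ|\le\eta$, and the bound on $\Phi$ otherwise. This gives

$$|R_j|\le C\rho_j\,q_\eta(\delta_jZ)^{1/2}+Cq_\eta(\delta_jZ).$$

Hence $\sum_j|R_j|\to0$ in probability, by (3) and the Cauchy–Schwarz inequality. The sum of the stochastic integrals also tends to zero.

On a nonempty gap $[\tau_{j-1},\sigma_j)$, both $\Phi(X)$ and $D^2\Phi(X)$ vanish. Also, $\Phi$ and $\nabla\Phi$ vanish at $X_{\sigma_j-}$, so $|\Phi(X_{\sigma_j})|\le Cq_\eta(\Delta X_{\sigma_j})$. The jumps of $X$ are square summable, so the total increment of $\Phi(X)$ over the gaps tends to zero.

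Adding all the increments and using $\Phi(X_T)-\Phi(X_0)=O(\eta^2)$, we get

$$\Big|\int_0^TD^2\Phi(X):c\,dA\Big|\le C\varepsilon A_T+o(1)$$

in probability. The left side is bounded by $CA_T$. Take expectations, and let $\eta\to0$ and then $\varepsilon\to0$. $\square$

We use the Vitali covering theorem and the differentiation theorem for Radon measures on $\mathbb R^d$ [16, Theorems 2.8 and 2.12]. No doubling property of $\nu$ is assumed.

LEMMA 4.2. *For $\nu$-almost every $x$ at which $\bar c(x)$ is invertible, $\nu_{x,r}$ converges vaguely to Lebesgue measure as $r\to0$.*

PROOF. Fix $\phi$ as in Lemma 4.1 and $\delta>0$. Let $G$ be the set of $x$ for which there are arbitrarily small $r$ with

$$\Big|\int(D^2\phi)\big((y-x)/r\big):\bar c(y)\,\nu(dy)\Big|>\delta\,\nu(B(x,r)).$$

Suppose that $\nu(G)>0$. For every $\eta$, the covering theorem gives finitely many disjoint such balls, with radii at most $\eta$ and total mass at least $\nu(G)/2$. A suitable choice of signs then contradicts Lemma 4.1. So $\nu(G)=0$.

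Use a countable $C^2$-dense family of functions $\phi$, and restrict to Lebesgue points of $\bar c$. For $\nu$-almost every $x$, we obtain

$$\int\bar c(x):D^2\phi\,d\nu_{x,r}\to0\quad\text{for all }\phi\in C_c^\infty(\{|y|<1/2\}).\tag{15}$$

By the differentiation theorem we may also assume that $\liminf_{r\to0}r^{-d}\nu(B(x,r))>0$.

Fix such an $x$ with $\bar c(x)$ invertible. By (15) and Weyl's lemma, every vague limit of $\nu_{x,r}$ on $\{|y|<1/2\}$ has a smooth density $u\ge0$ with $\bar c(x):D^2u=0$. By Harnack's inequality there is $a\in(0,1/4)$ such that all such solutions satisfy $\sup u\le\frac32\inf u$ on $B(0,a)$. Put

$$N(r)=\nu(B(x,ar))/\nu(B(x,r)).$$

For all small enough $r$,

$$N(r)\ge a^d/2\quad\Longrightarrow\quad N(ar)\ge a^d/2.\tag{16}$$

Indeed, along a sequence $r\to0$ with $N(r)\ge a^d/2$, every limit $u$ is nonzero on $B(0,a)$. Hence the lower limit of $N(ar)$ is at least $\frac23a^d$.

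There are arbitrarily small $r$ with $N(r)\ge a^d/2$, since otherwise $r^{-d}\nu(B(x,r))$ would tend to zero. Iterating (16) from one of these shows that $\nu(B(x,2r))/\nu(B(x,r))$ stays bounded as $r\to0$.

The measures $\nu_{x,r}$ are therefore locally bounded on $\mathbb R^d$. Applying (15) at the scales $Rr$, for each fixed $R$, shows that every vague limit is a nonnegative solution on all of $\mathbb R^d$. By Liouville's theorem it is constant, and the normalization makes the constant one. $\square$

For the converse we use Föllmer's drift [11], which steers a Brownian motion to a prescribed law at one fixed time. We run one such process for each terminal time, all driven by the same Brownian motion, and take the process formed by their endpoints.

PROOF OF THEOREM 1.4. (a) Suppose that the integral is positive with positive probability. If $Q(x)$ is the projection onto the kernel of $\bar c(x)$, then

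$$\mathbb E\int Q(X):c\,dA=\int Q:\bar c\,d\nu=0.$$

So $\bar c(X_t)$ is invertible a.e. on $\{V_t=\mathbb R^d\}$. By Lemma 4.2 and Egorov's theorem, there is a compact $F\subseteq E$ with $\nu(F)>0$ on which the convergence of $\nu_{x,r}$ is uniform. Lemma A.2 gives a symmetric measure $\mu\ge\nu|_F$. Then $\mu(E)>0$, a contradiction.

(b) Let $p_s$ be the Brownian transition density, and put

$$u(s,x)=\int p_s(x-y)\,\mu(dy),\qquad b=\nabla\log u.$$

By Lemma A.1, there are $T>0$ and a nondecreasing function $\delta\le1/4$ on $(0,\infty)$, with $\delta(0+)=0$, such that for $s\le T$,

$$|b|\le\delta(s)s^{-1/2},\qquad|D_xb|\le\delta(s)s^{-1},\qquad|\partial_sb|\le\delta(s)s^{-3/2}.\tag{17}$$

For each $t\in(0,T]$, the equation

$$Y^t_s=B_s+\int_0^sb(t-r,Y^t_r)\,dr,\qquad0\le s<t,$$

has a unique solution path by path. By (17), it extends continuously to $s=t$. Define the adapted process

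$$Z_t=\int_0^tb(t-r,Y^t_r)\,dr,$$

with $Z_0=0$ and $Z_t=Z_T$ for $t>T$. Thus $B_t+Z_t=Y^t_t$ for $t\le T$.

For $s<t$ the drift is bounded on $[0,s]$. By Girsanov's theorem, the law of $Y^t$ on this interval has density $u(t-s,B_s)/u(t,0)$ with respect to Wiener measure. So $Y^t_s$ has density $p_s(y)u(t-s,y)/u(t,0)$. Letting $s\uparrow t$, the law of $Y^t_t$ is $p_t(y)\mu(dy)/u(t,0)$. This is equivalent to $\mu$.

It remains to bound the increments of $Z$. Let $h\le t$ and $t+h\le T$, and put $e(s)=|Y^{t+h}_s-Y^t_s|$. For $s\le t-h$, (17) gives

$$e(s)\le\int_0^s\Big(\frac{e(r)}{4(t-r)}+\frac{h\,\delta(2(t-r))}{(t-r)^{3/2}}\Big)\,dr.$$

By Gronwall's inequality,

$$e(t-h)\le\int_0^{t-h}\frac{h\,\delta(2(t-r))}{(t-r)^{3/2}}\Big(\frac{t-r}h\Big)^{1/4}dr\le\sqrt h\int_1^\infty\delta(2hy)\,y^{-5/4}\,dy.$$

After time $t-h$, the two drifts together contribute at most $2\delta(h)\sqrt h+2\delta(2h)\sqrt{2h}$. If $t<h$, this last bound alone controls $|Z_{t+h}-Z_t|$. We may therefore take

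$$\rho(h)=5\delta(2h)+\int_1^\infty\delta(2hy)\,y^{-5/4}\,dy.$$

This function is nondecreasing, so the estimate also holds when $t+h>T$. It tends to zero with $h$ by dominated convergence. $\square$

PROOF OF THEOREM 1.3. We work in $\mathbb R^d$. If (b) holds, Theorem 1.4(a) shows that $f$ is a.e. differentiable at $X_t$ for every nondegenerate $X$. Theorem 2.1 then gives (a).

Assume (a), and suppose that $f$ is not Lipschitz on any neighbourhood of some point $x_0$. Choose $x_n,y_n\in B(x_0,2^{-n})$ with

$$d_n=|x_n-y_n|>0,\qquad|f(x_n)-f(y_n)|\ge2^nd_n,$$

and let $N_n=\lceil4^{-n}d_n^{-2}\rceil$. Let $z_n$ be a piecewise linear path, vanishing outside $[2^{-n},2^{1-n}]$, such that $x_0+z_n$ goes to $x_n$, makes $N_n$ round trips to $y_n$, and returns to $x_0$.

Along any partition, the squared increments of $z_n$ sum to at most $C(4^{-n}+N_nd_n^2)\le C4^{-n}$. Each $z_n$ has zero quadratic variation, and hence so does the continuous path $X=x_0+\sum_nz_n$. It is a Dirichlet process, and is nondegenerate because $A=0$. Along the turning points of $z_n$, the squared increments of $f(X)$ sum to at least one, for every $n$. So $f(X)$ has no finite quadratic variation, contradicting (a). Thus $f$ is locally Lipschitz.

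Now let $\mu$ be symmetric, and let $X=B+Z$ be given by Theorem 1.4(b). This is a nondegenerate Dirichlet process, and $dA_t$ is a constant multiple of $dt$. By (a) and Theorem 2.1, $f$ is almost surely differentiable at $X_t$ for almost every $t\le T$. The law of $X_t$ is equivalent to $\mu$, so (b) follows. $\square$

PROOF OF THEOREM 1.5. In each case we check condition (ii) of Theorem 2.1.

For (a), each coordinate projection of the exceptional set lies in a Borel set $E_i$ of dimension less than one. By Lemma A.1 and Theorem 1.4(a), $\int1_{E_i}(X^i_t)\,d[M^i]_t=0$. Summing over $i$ shows that $X_t$ avoids the exceptional set a.e.

For (b), the distance function is locally semiconcave outside $K$, so it has one-sided derivatives there. Apply Lemma 2.2, with the zero function, to the sets $[0,n]\times(K\cap B(0,n))$. It shows that, a.e. on $\{X_t\in K\}$, $\operatorname{dist}(X_t+rv,K)=o(r)$ for all $v\in V_t$.

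For (c), condition (ii) is part of the definition of $\mathcal D$, and $f$ is admissible by Lemma 3.2. $\square$

## APPENDIX: SYMMETRIC MEASURES

We prove the two analytic facts used in Section 4. The estimate in the first is a heat kernel version of the known bounds for harmonic extensions of symmetric measures [2, 9].

LEMMA A.1. *A Radon measure $\mu$ which is positive on cubes is symmetric if and only if $\mu_{x,r}$ tends vaguely to Lebesgue measure as $r\to0$, uniformly in $x$. In that case $\mu$ vanishes on sets of Hausdorff dimension less than $d$. Moreover, $u(s,\cdot)=p_s*\mu$ is finite and smooth, and $b=\nabla\log u$ satisfies*

$$\sup_x\big(s^{1/2}|b|+s|D_xb|+s^{3/2}|\partial_sb|\big)\to0\qquad(s\to0).$$

PROOF. Let $\mu$ be symmetric. Fix $N$ and $R$, and take a grid of side $r/N$. Any two of its cubes meeting $B(x,Rr)$ are joined by a bounded number of adjacent cubes, so the ratio of their masses tends uniformly to one. As $N$ and $R$ are arbitrary, the vague convergence follows. The converse holds because the boundary of a cube is Lebesgue null.

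Each child of a small dyadic cube receives a proportion $2^{-d}+o(1)$ of its mass. So $\mu(B(x,r))\le C_\alpha r^\alpha$ locally for every $\alpha<d$. This proves the claim about dimension.

For small $r$, adjacent cubes have masses within a factor of two. Hence $\mu_{x,r}$ gives mass at most $Ce^{C|z|}$ to the unit cube at $z$, uniformly in $x$ and small $r$. It follows that $u$ is finite and smooth, and that the vague convergence extends to Gaussian test functions and their derivatives. For $k=1,2,3$ we have $\int D^kp_1\,dy=0$, so

$$s^{k/2}\frac{|D_x^ku(s,x)|}{u(s,x)}=\frac{\big|\int D^kp_1\,d\mu_{x,\sqrt s}\big|}{\int p_1\,d\mu_{x,\sqrt s}}\to0$$

uniformly in $x$. Since $b=\nabla u/u$ and $\partial_sb=\frac12\nabla(\Delta u/u)$, the last assertion follows. $\square$

LEMMA A.2. *Let $\nu$ be a finite measure and $F$ a nonempty compact subset of its support. Suppose that $\nu_{x,r}$ tends vaguely to Lebesgue measure uniformly for $x\in F$. Then there is a symmetric measure $\mu\ge\nu|_F$.*

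PROOF. Restrict $\nu$ to a ball containing $F$ in its interior, and add Lebesgue measure. This preserves the hypothesis, since blow-ups of a sum are convex combinations of the blow-ups. We call the new measure $\nu$ as well.

Take a Whitney partition of unity $(\theta_k)$ on $\mathbb R^d\setminus F$ [19, Chapter VI]. The functions $\theta_k\ge0$ are smooth and are supported in balls $B_k$ of radius $\ell_k$ with bounded overlap. Every point of $B_k$ is at distance between $\ell_k$ and $C\ell_k$ from $F$. Also, $|\nabla\theta_k|\le C/\ell_k$ and $\int\theta_k\,dy\ge\ell_k^d/C$. Define

$$a_k=\frac{\int\theta_k\,d\nu}{\int\theta_k\,dy},\qquad\varpi=\sum_ka_k\theta_k,\qquad\mu=\nu|_F+\varpi\,dy.$$

Off $F$, the function $\varpi$ is continuous and at least one. It equals one outside a bounded set. The measure $\mu$ is Radon and positive on cubes.

Suppose that $x_n\in F$ and $s_n\to0$, and put $\kappa_n=\nu(B(x_n,s_n))/|B(0,s_n)|$. The hypothesis gives

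$$\int g\big((y-x_n)/s_n\big)\,\nu(dy)=\kappa_ns_n^d\Big(\int g\,dy+o(1)\Big),\tag{18}$$

uniformly over functions $g$ with a fixed Lipschitz bound and support in a fixed ball. In particular, for fixed $C$, $a_k/\kappa_n\to1$ uniformly over the $k$ with $\ell_k\ge s_n/C$ and $B_k\subseteq B(x_n,Cs_n)$.

Let $z_n\in\mathbb R^d$ and $r_n\to0$. We must show that $\mu_{z_n,r_n}$ tends to Lebesgue measure. Let $x_n$ be a point of $F$ nearest to $z_n$, and put $d_n=|z_n-x_n|$. Passing to a subsequence, there are three cases.

If $d_n$ is bounded away from zero, the claim follows from the uniform continuity of $\varpi$ away from $F$.

If $d_n\to0$ and $d_n/r_n\to\infty$, take $s_n=d_n$. Then $\varpi/\kappa_n\to1$ uniformly on $B(z_n,d_n/2)$, and the claim follows.

If $d_n/r_n$ is bounded, take $s_n=r_n$. For Lipschitz $g$ with compact support, put $g_n(y)=g((y-x_n)/r_n)$. Then

$$\int g_n\,d(\mu-\nu)=\sum_k\int g_n\theta_k\,(a_k\,dy-d\nu).$$

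Each measure $\theta_k(a_k\,dy-d\nu)$ has total mass zero. So, for fixed $\delta>0$, the terms with $\ell_k<\delta r_n$ sum to $O(\delta\kappa_nr_n^d)$. The remaining nonzero terms are bounded in number, and each is $o(\kappa_nr_n^d)$ by (18). Letting $\delta\to0$ shows that (18) holds with $\mu$ in place of $\nu$. Since $(z_n-x_n)/r_n$ is bounded, the claim follows in this case too.

By Lemma A.1, $\mu$ is symmetric. $\square$
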